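\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sid}{\textsf{SID}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\Bool}{\kw{Bool}}
\newcommand{\Str}{\kw{Str}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\test}[1]{\ulcorner #1\urcorner}
\newcommand{\res}{{\restriction}}

\title{On Definability and Infinite Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what can be programmed with Nakano's delay modality, guarded recursive types and Booleans. At every type, an element of the standard metric model is definable if and only if its $n$-th approximation is computable in time bounded by a tower of exponentials of height linear in $n$. As a consequence, the model is fully abstract. Restricting recursive types to strictly positive ones gives exactly the Kalm\'ar elementary elements.
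\end{abstract}

\section{Introduction}

A program that builds an infinite object is useful only if it delivers each finite part of that object in finite time. Nakano~\cite{Nak} showed that types can enforce this property. A value of type $\bullet t$ becomes available one instant from now, and the result of a recursive call always has such a type. This discipline underlies languages for reactive programming~\cite{KB}, type theories for coinduction~\cite{AM,CBGB}, and the calculus \sid\ of Severi, Padovani, Tuosto and Dezani-Ciancaglini~\cite{SPTD}, where lazy threads exchange infinite data over sessions.

Any such discipline rejects some productive programs. Often the rejected program can be rewritten, so the more basic question is which \emph{objects} admit some typeable program. Severi et al.\ leave the expressiveness of \sid\ on general infinite structures for future work. We settle the question for its functional core over Booleans, at all types.

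Consider the type $S=\Bool\times\bullet S$ of streams, and a stream whose $n$-th bit is the outcome of a long computation on $n$. The obvious definition is
\[
\kw{bits}\ n=\pr{\kw{decide}\ n,\ \kw{bits}\ (n+1)}.
\]
If $\kw{decide}$ is itself written by guarded recursion, each of its iterations costs one delay, whereas $S$ grants one delay per bit. Moreover, a value of a fixed type exposes only a bounded number of bits at the instant when it becomes available.

Higher types add a second difficulty. Take
\[
D=\Bool\times\bullet(D\to D)
\]
and try to write a function $D\to D\to S$ whose $n$-th bit says whether its arguments agree up to time $n$. The number of experiments needed grows non-elementarily with $n$. Yet all of them must begin at the first instant, before $n$ is known.

We show that both difficulties can be overcome. Types are interpreted in the metric model of~\cite{BSS}, where an element $d$ is a sequence of finite approximations $d\res n$. Let $\exp_0(x)=x$, $\exp_{k+1}(x)=2^{\exp_k(x)}$ and $\tow(k)=\exp_k(1)$. Our main result is the following.
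\begin{quote}
\emph{An element $d$ of any type is denoted by a closed typeable expression if and only if, for some constant $c$, the approximation $d\res n$ can be computed in $\tow(c(n+1))$ steps.}
\end{quote}
No primitive for arithmetic or induction is assumed. The type may be of higher order, and it may recur on the left of an arrow, as $D$ does.

The proof rests on working ahead of time. A bit due at time $n$ is prepared at time $\lceil n/2\rceil$. The instants already elapsed serve to build a very large iterator, and the instants still to come supply types with very many values, which serve as memory. The inputs that have not yet arrived are guessed, and the guesses are checked when the bit is due.

\subsection*{Contributions and Outline.}
Section~\ref{sec:calc} recalls the calculus. Section~\ref{sec:model} presents its model and proves the upper bound (Theorem~\ref{thm:upper}). Section~\ref{sec:ahead} develops the programming techniques just outlined. Section~\ref{sec:def} proves definability (Theorem~\ref{thm:main}), full abstraction (Theorem~\ref{thm:fa}) and the characterisation of the strictly positive fragment (Theorem~\ref{thm:elem}), and applies the first of these to sessions. Sections~\ref{sec:rel} and~\ref{sec:concl} discuss earlier work and the limits of our results. The appendix contains the proof of adequacy.

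\section{The Pure Fragment of \sid}\label{sec:calc}

We keep the expressions of \sid\ that involve neither communication nor linearity, and take Booleans with their conditional as the basic data:
\[
e::=x\mid \kw{k}\mid\lambda x.e\mid e\,e
\qquad
\kw{k}::=\kw{true}\mid\kw{false}\mid\kw{if}\mid\kw{pair}\mid\kw{fst}\mid\kw{snd}\mid\kw{fix}
\]
We abbreviate $\kw{pair}\ e\ f$ to $\pr{e,f}$. The projections and $\kw{fix}$ are definable in \sid; it is convenient to treat them as constants. Reduction is the closure of
\[
\begin{array}{lll}
(\lambda x.e)\,f\longrightarrow e\{f/x\} &
\kw{fst}\,\pr{e,f}\longrightarrow e &
\kw{if}\ \kw{true}\ e\ f\longrightarrow e\\
\kw{fix}\ e\longrightarrow e\,(\kw{fix}\ e) &
\kw{snd}\,\pr{e,f}\longrightarrow f &
\kw{if}\ \kw{false}\ e\ f\longrightarrow f
\end{array}
\]
under the contexts $\mathcal E::=[\,]\mid\mathcal E\,e\mid\kw{fst}\ \mathcal E\mid\kw{snd}\ \mathcal E\mid\kw{if}\ \mathcal E$.

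\begin{definition}[Types]
A \emph{type} is a finite or infinite tree generated by
\[
t::=\Bool\mid t\times t\mid t\to t\mid\bullet t
\]
that has finitely many distinct subtrees and infinitely many $\bullet$'s on each infinite path. Its \emph{rank} is $0$ if it is $\Bool$ or a delay, and otherwise one more than the larger rank of its two components. Its \emph{order} is the supremum, over all paths, of the number of times the path enters the left-hand side of an arrow.
\end{definition}

The rank is always finite. The order is finite exactly when no recursion passes through the left of an arrow, that is, when all recursion is strictly positive. Thus $S$ has order $0$ and $D$ has infinite order.

The constants have the types
\[
\begin{array}{lll}
\kw{true},\kw{false}:\Bool & \kw{pair}:t\to s\to t\times s & \kw{fst}:t\times s\to t\\
\kw{if}:\Bool\to t\to t\to t & \kw{fix}:(\bullet t\to t)\to t & \kw{snd}:t\times s\to s
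\end{array}
\]
and variables have the types declared in the environment. The remaining rules are those of~\cite{SPTD}, with $k\ge0$:
\[
\frac{\Gamma\vdash e:t}{\Gamma\vdash e:\bullet t}\,[\bullet\mathrm I]
\qquad
\frac{\Gamma,x:\bullet^kt\vdash e:\bullet^ks}{\Gamma\vdash\lambda x.e:\bullet^k(t\to s)}\,[{\to}\mathrm I]
\qquad
\frac{\Gamma\vdash e:\bullet^k(t\to s)\quad\Gamma\vdash f:\bullet^kt}{\Gamma\vdash e\,f:\bullet^ks}\,[{\to}\mathrm E]
\]
We write $\Str(t)$ for the type satisfying $\Str(t)=t\times\bullet\Str(t)$, so that $S=\Str(\Bool)$. On streams the projections are written $\kw{hd}$ and $\kw{tl}$. A recursive equation stands for the corresponding use of $\kw{fix}$.

\section{Interpreting the Calculus}\label{sec:model}

\subsection{Interpretation of Types}

We present the model of~\cite{BSS} through its finite approximations, as in the topos of trees~\cite{BMSS,Sev}.

\begin{definition}[Approximations]
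The sets $\sem t_n$ are defined by induction on $n$ and then on the rank of $t$. We put $\sem t_{-1}=\{*\}$ and, for $n\ge0$,
\[
\sem\Bool_n=\{0,1\}\qquad
\sem{t\times s}_n=\sem t_n\times\sem s_n\qquad
\sem{\bullet t}_n=\sem t_{n-1}.
\]
The set $\sem{t\to s}_n$ consists of the tuples $(f_0,\dots,f_n)$ of maps $f_i:\sem t_i\to\sem s_i$ that commute with restriction. For $n\geq1$, the \emph{restriction} $\sem t_n\to\sem t_{n-1}$ is the identity on Booleans, is inherited by products and delays, and drops $f_n$ on arrows.
\end{definition}

All these sets are finite and non-empty, and all restrictions are onto. In the case of an arrow, a tuple ending in $f_n$ is extended by the map that restricts its argument, applies $f_n$, and lifts the result in any way. It follows that a tuple is determined by its last map. Applying a tuple will mean applying that map.

Let $\sem t$ be the set of sequences $d=(d\res n)_n$ with $d\res n\in\sem t_n$ that are compatible under restriction. Every approximation extends to such a sequence. We write $d=_nd'$ when $d\res n=d'\res n$, and call a map \emph{causal} if it preserves every relation $=_n$. We use the following identifications throughout.
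\begin{itemize}
\item $\sem\Bool=\{0,1\}$ and $\sem{t\times s}=\sem t\times\sem s$.
\item $\sem{t\to s}$ is the set of causal maps, and $f=_ng$ iff $f(x)=_ng(x)$ for all $x$.
\item $\sem{\bullet t}$ is the set $\sem t$, and its relation $=_n$ is the relation $=_{n-1}$ of $t$.
\end{itemize}
In particular, $\sem S$ consists of the sequences $x_0x_1\cdots$ of bits, and $x=_ny$ means that $x_i=y_i$ for all $i\le n$.

\subsection{Interpretation of Expressions}

A derivation of $\Gamma\vdash e:t$ denotes a causal map $\sem e:\sem\Gamma\to\sem t$. Abstraction, application, pairs and conditionals have their set-theoretic meaning, and $[\bullet\mathrm I]$ is the identity. The delay $k$ in the rules for arrows shifts the relations on arguments and on results by the same amount, so causality is preserved.

A map $f\in\sem{\bullet t\to t}$ turns $=_{n-1}$ into $=_n$. Hence it has a unique fixed point, which agrees with $f^{n+1}(x)$ up to time $n$ for any $x$. This interprets $\kw{fix}$.

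An element is \emph{definable} if it is denoted by a derivation for a closed expression. For now expressions come with a chosen derivation; Theorem~\ref{thm:fa} will show that the choice is immaterial. The following property is of the kind established in~\cite{BSS,Sev}. Appendix~\ref{app} proves it for our presentation.

\begin{theorem}[Adequacy]\label{thm:adeq}
If $x:t\vdash g:\bullet^k\Bool$ and $\vdash e:t$, then $g\{e/x\}$ reduces to the Boolean constant that denotes $\sem g(\sem e)$.
\end{theorem}

\subsection{An Upper Bound}

Approximations are written as bit strings, called \emph{tables}. The table of $*$ is empty, that of a Boolean is one bit, and that of a pair is the concatenation of two tables. The table of $(f_0,\dots,f_n)$ lists the values of each $f_i$, with the arguments taken in lexicographic order.

\begin{definition}[Computable Elements]
An algorithm with parameter $n$ runs in \emph{tower time} if it takes at most $\tow(c(n+1))$ steps for some constant $c$. It runs in \emph{elementary time} if it takes at most $\exp_c(n)$ steps for some $c$. An element $d\in\sem t$ is \emph{tower-computable}, respectively \emph{elementary}, if the table of $d\res n$ can be computed in the corresponding time.
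\end{definition}

Both classes of bounds are stable under composition with an elementary function and under linear changes of $n$.

\begin{lemma}[Enumeration]\label{lem:size}
For every $t$, the set $\sem t_n$ can be listed in tower time. If $t$ has finite order, it can be listed in elementary time.
\end{lemma}
\begin{proof}
The tables in $\sem t_n$ have a common length $\ell(t,n)$, which is non-decreasing in $n$. We have $\ell(\bullet u,n)=\ell(u,n-1)$ and
\[
\ell(u\times v,n)=\ell(u,n)+\ell(v,n)\qquad
\ell(u\to v,n)\le(n+1)\,2^{\ell(u,n)}\,\ell(v,n).
\]
If $r$ is the largest rank of a subtree of $t$, this recursion has depth at most $(r+1)(n+1)$. Each step turns a bound $L\ge n+3$ into a bound $\exp_2(L)$. This gives a tower of height linear in $n$.

For types of finite order we use induction on the order. The left-hand sides of the arrows in $t$ have smaller order, so their tables have an elementary bound $L(n)$ on their length. Each step of the recursion then multiplies the bound by at most $2(n+1)2^{L(n)}$, and $\ell(t,n)$ has an elementary bound.

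In either case, list $\sem u_i$ for all subtrees $u$ and all $i\le n$, in the order in which these sets are defined, by checking every string of length $\ell(u,i)$.
\end{proof}

\begin{theorem}[Upper Bound]\label{thm:upper}
Every definable element is tower-computable. It is elementary if all the types in its derivation have finite order.
\end{theorem}
\begin{proof}
A derivation contains finitely many types. List their approximations up to $n$ by Lemma~\ref{lem:size}. Then tabulate the induced map $\sem\Gamma_n\to\sem t_n$ for each judgement in the derivation. Rule $[\bullet\mathrm I]$ requires a restriction, and the rules for arrows require rearranging or consulting tables. The table of $\kw{fix}$ is obtained by $n+1$ iterations for each argument, and the other constants are immediate. This is a fixed number of operations, each elementary in $n$ and in the size of the lists.
\end{proof}

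\section{Computing Ahead of Time}\label{sec:ahead}

All equations in this section and the next are read in the model. The constant streams $0^\omega$ and $1^\omega$ are definable, and so are the pointwise Boolean connectives on $S$. We shall often define a family of operations by following the structure of a type.

\begin{lemma}[Recursion on Types]\label{lem:rec}
For each subtree $u$ of a type, let $\Phi(u)$ be a type and $x_u=e_u$ an equation with $e_u:\Phi(u)$. Suppose that the free variables of $e_u$ are as follows:
\begin{enumerate}
\item none, if $u=\Bool$;
\item among $x_v:\Phi(v)$ and $x_w:\Phi(w)$, if $u$ is $v\times w$ or $v\to w$;
\item at most $x_v:\bullet\Phi(v)$, if $u=\bullet v$.
\end{enumerate}
Then the equations have a definable solution.
\end{lemma}
\begin{proof}
Eliminate the undelayed variables by substitution, in order of increasing rank. The delayed ones are projections of a single variable of type $\bullet\prod_u\Phi(u)$, where the product is finite. Now apply $\kw{fix}$.
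\end{proof}

For instance, every type $u$ has a definable element $\kw{any}_u$. In the four cases take $\kw{false}$, $\pr{\kw{any}_v,\kw{any}_w}$, $\lambda x.\kw{any}_w$ and $\kw{any}_v$.

\subsection{Large Numerals}

For a type $Z$, let $N_Z=(Z\to Z)\to Z\to Z$, and let $\num a\in\sem{N_Z}$ be the Church numeral $f\mapsto f^a$. Successor, sum and product of numerals are definable at $N_Z$.

Put $Z^{(0)}=Z$ and $Z^{(i+1)}=Z^{(i)}\to Z^{(i)}$. If $\num a$ has type $N_{Z^{(i+1)}}$, then $\num a\ \num2$ is the numeral $\num{2^a}$ of type $N_{Z^{(i)}}$. Hence there is a definable map $\kw{exp}_c:N_{Z^{(c)}}\to N_Z$ that sends $\num a$ to $\num{\exp_c(a)}$. A recursive type lets us apply this map once per instant.

\begin{lemma}[Large Numerals]\label{lem:large}
For all $Z$ and $c\ge1$, the element of $\sem{\Str(N_Z)}$ whose $b$-th entry is $\num{\tow(c(b+1))}$ is definable.
\end{lemma}
\begin{proof}
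Let $Y$ be the type satisfying $Y=Z\times\bullet N_{Y^{(c)}}$. Define $\kw{now}:N_Y\to N_Z$ and $\kw{step}:N_Y\to\bullet N_Y$ by
\begin{align*}
\kw{now}\ a&=\lambda f.\lambda z.\,\kw{fst}\,\big(a\ (\lambda p.\pr{f\,(\kw{fst}\,p),\kw{snd}\,p})\ \pr{z,\num0}\big)\\
\kw{step}\ a&=\kw{exp}_c\,\big(\kw{snd}\,\big(a\ (\lambda p.\pr{\kw{fst}\,p,(\kw{snd}\,p)+1})\ \pr{\kw{any}_Z,\num0}\big)\big).
\end{align*}
In $\kw{step}$, the successor and $\kw{exp}_c$ are applied with delay $1$. We have $\kw{now}\ \num a=\num a$ and $\kw{step}\ \num a=\num{\exp_c(a)}$. The required stream is $\kw{gen}\ \num{\tow(c)}$, where $\kw{gen}\ a=\pr{\kw{now}\ a,\ \kw{gen}\,(\kw{step}\ a)}$.
\end{proof}

An expression has \emph{fuel $K$} when it receives as a parameter a tuple of numerals $\num K$, one for each of the finitely many types on which it iterates. By pairing the streams of Lemma~\ref{lem:large} entry by entry, we get a definable stream whose $b$-th entry is fuel $\tow(c(b+1))$.

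\subsection{Counters}

We next need a representation of numbers that has an equality test. The test answers with a stream, and the larger the numbers, the longer one must wait for a reliable answer.

\begin{definition}[Counters]
A \emph{counter} on a type $X$ consists of elements
\[
\kw{zero}:X\qquad\kw{succ}:X\to X\qquad\kw{eq}:X\to X\to S\qquad\kw{cond}:S\to X\to X\to X
\]
and, for every $m\ge0$, a relation $\Vdash_m$ between $\sem X$ and $\mathbb N$ and a reflexive relation $\sim_m$ on $\mathbb N$, such that:
\begin{enumerate}
\item $\kw{zero}\Vdash_m0$, and $x\Vdash_ma$ implies $\kw{succ}\ x\Vdash_ma+1$;
\item if $x\Vdash_ma$ and $y\Vdash_ma'$, then $(\kw{eq}\ x\ y)_m=1$ iff $a\sim_ma'$;
\item if $s_m=1$ and $x\Vdash_ma$, or if $s_m=0$ and $y\Vdash_ma$, then $\kw{cond}\ s\ x\ y\Vdash_ma$.
\end{enumerate}
The counter has \emph{capacity $\kappa$ at $m$} if $a\sim_ma'$ and $a,a'<\kappa$ imply $a=a'$.
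\end{definition}

For example, $S^3$ carries a definable counter of capacity $8$ at every $m$. Here $x\Vdash_ma$ means that the three $m$-th bits of $x$ spell $a\bmod8$, and all operations are pointwise.

\begin{lemma}[Exponentiation]\label{lem:exp}
Given the operations of a counter on $X$ and fuel $K\ge8$, one can define the operations of a counter on $X\to X$. Capacity $\min(K,\kappa)$ at $m$, with $\kappa\ge8$, becomes capacity $\min(K,2^\kappa)$ at $m$. The new relations and their properties at $m$ depend only on the old ones at the same $m$.
\end{lemma}
\begin{proof}
We represent a number by its residues:
\begin{align*}
\kw{zero}'&=\lambda q.\,\kw{zero}\\
\kw{succ}'\,f&=\lambda q.\,\kw{cond}\ (\kw{eq}\ (f\,q)\ q)\ \kw{zero}\ (\kw{succ}\,(f\,q))\\
\kw{eq}'\,f\,g&=\textstyle\bigwedge_{i<K}\kw{eq}\ (f\,(\kw{succ}^i\,\kw{zero}))\ (g\,(\kw{succ}^i\,\kw{zero}))\\
\kw{cond}'\,s\,f\,g&=\lambda q.\,\kw{cond}\ s\ (f\,q)\ (g\,q).
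\end{align*}
The conjunction is computed by $K$ iterations on $X\times S$.

Put $r(0,i)=0$. Let $r(a+1,i)$ be $0$ if $r(a,i)\sim_mi$, and $r(a,i)+1$ otherwise. Say that $f\Vdash'_ma$ if $f\,q\Vdash_mr(a,i)$ whenever $q\Vdash_mi$. Say that $a\sim'_ma'$ if $r(a,i)\sim_mr(a',i)$ for all $i<K$. This relation is reflexive. The first condition on counters holds because $\kw{succ}'$ follows the recurrence for $r$. The second holds because $\kw{succ}^i\,\kw{zero}\Vdash_mi$, and the third is inherited pointwise.

Let $\mu=\min(K,\kappa)$. On numbers below $\mu$ the relation $\sim_m$ is equality, so $r(a,i)=a\bmod(i+1)$ for $i<\mu$. Hence $a\sim'_ma'$ implies that $\mathrm{lcm}(1,\dots,\mu)$ divides $a-a'$. By Nair's inequality~\cite{Nair}, $\mathrm{lcm}(1,\dots,\mu)\ge2^\mu$ whenever $\mu\ge7$. Finally, $2^\mu\ge\min(K,2^\kappa)$.
\end{proof}

\begin{lemma}[Large Counters]\label{lem:count}
For every $c\ge1$ there are a type $X$ and definable operations which, given any fuel $K\ge8$, form a counter on $X$ of capacity $\min(K,\tow(c(m+1)))$ at every $m$.
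\end{lemma}
\begin{proof}
Take the types satisfying $W=S^3\times\bullet X$ and $X=W^{(c)}$. Delayed operations on $X$ yield operations on $W$. The operations $\kw{zero}$ and $\kw{succ}$ act on both components, and
\begin{align*}
\kw{eq}\ \pr{u,x}\ \pr{v,y}&=\kw{eq}\ u\ v\ \wedge\ \pr{\kw{true},\ \kw{eq}\ x\ y}\\
\kw{cond}\ s\ \pr{u,x}\ \pr{v,y}&=\pr{\kw{cond}\ s\ u\ v,\ \kw{cond}\ (\kw{tl}\,s)\ x\ y}.
\end{align*}
Applying the formulas of Lemma~\ref{lem:exp} $c$ times gives undelayed operations on $X$. We close the definition with $\kw{fix}$, keeping the fuel as a parameter.

The relations are defined, and their properties verified, by induction on $m$. On $W$, let $\pr{u,x}\Vdash_ma$ mean that $u\Vdash_ma$ and, if $m>0$, that $x\Vdash_{m-1}a$. Let $a\sim_ma'$ mean that $a\equiv a'\pmod8$ and, if $m>0$, that $a\sim_{m-1}a'$ in $X$. By the induction hypothesis, $W$ satisfies the three conditions at $m$ and has capacity $\min(K,\max(8,\tow(cm)))$. Now $c$ applications of Lemma~\ref{lem:exp} give the claim for $X$ at $m$.
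\end{proof}

We compute with register machines whose instructions reset a register, increment it, copy it, or jump if two registers are equal~\cite{Cut}. They simulate Turing machines with an elementary overhead, both in time and in the values of the registers.

\begin{lemma}[Simulation]\label{lem:sim}
Let $M$ be a register machine. From a counter on $X$ and fuel $K$ one can define $\kw{run}_M:X\to S$ with the following property. Suppose that $x\Vdash_mh$ and that $M$ halts on input $h$ within $K$ steps. Suppose also that the counter has capacity $\kappa$ at $m$, and that all instruction numbers and all register values in this run are below $\kappa$. Then $(\kw{run}_M\,x)_m$ is the bit output by $M$.
\end{lemma}
\begin{proof}
A configuration is a tuple of elements of $X$, one for each register and one for the instruction number. One step of $M$ is a finite case distinction by equality tests, whose branches use zero, successor and copying. We let it leave halted configurations unchanged. Write this step with $\kw{eq}$ and $\kw{cond}$. All its tests are exact at $m$, so it transforms a representation at $m$ of one configuration of the run into a representation of the next. Iterate it $K$ times and compare the output register with $\kw{succ}\ \kw{zero}$.
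\end{proof}

\subsection{Guessing}

Fix a type $Z$ and let $O=\Str(N_Z)$. Given positive bounds $B_0,B_1,\dots$, a \emph{code} is a sequence $\alpha$ of natural numbers with $\alpha(b)<B_b$ for all $b$. We write $\num\alpha\in\sem O$ for the corresponding stream of numerals.

\begin{lemma}[Search]\label{lem:search}
Suppose that the stream of numerals $\num{B_b}$ of type $N_{N_Z\times S}$ is definable. Then there is a definable $\exists:(O\to S)\to S$ such that $(\exists\,p)_n=1$ iff $(p\,\num\alpha)_n=1$ for some code $\alpha$.
\end{lemma}
\begin{proof}
Given a stream $\mathit{bs}$ of bounds and $p:O\to S$, let $q:\bullet O\to S$ be
\[
q=\lambda o.\ \textstyle\bigvee_{a<\kw{hd}\,\mathit{bs}}p\,\pr{\num a,o}.
\]
The disjunction is computed by iteration on $N_Z\times S$. Define
\[
\kw{ex}\ \mathit{bs}\ p=\pr{\kw{hd}\,(q\ \kw{any}),\ \ \kw{ex}\ (\kw{tl}\,\mathit{bs})\ (\lambda o.\,\kw{tl}\,(q\,o))}.
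\]
Rule $[{\to}\mathrm I]$ with $k=1$ gives $\lambda o.\,\kw{tl}\,(q\,o)$ the type $\bullet(O\to S)$, so this is typeable.

We prove the required property of $\kw{ex}\ \mathit{bs}$ by induction on $n$, for all sequences of positive bounds and all $p$. For $n=0$, causality makes the head of $p\,\pr{\num a,o}$ independent of $o$. For $n+1$, the induction hypothesis says that the bit is $1$ iff $(q\,\num\beta)_{n+1}=1$ for some code $\beta$ relative to $B_1,B_2,\dots$. This holds iff $(p\,\pr{\num a,\num\beta})_{n+1}=1$ for some such $\beta$ and some $a<B_0$.
\end{proof}

We write $\exists\alpha.e$ for $\exists\,(\lambda\alpha.e)$, and $\forall\alpha.e$ for $\neg\exists\alpha.\neg e$. Note that different positions $n$ may have different witnesses.

\subsection{Tests}

Now let $B_b=\tow(c_0(b+1))$ for a fixed $c_0\ge1$.

\begin{definition}[Tests]
A \emph{test} is a predicate $R(n,\alpha_1,\dots,\alpha_k)$ on a number and $k\ge1$ codes that is decided, in tower time with respect to $n$, by an algorithm that reads only the entries $\alpha_i(b)$ with $b\le\lceil n/2\rceil$.
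\end{definition}

This notion does not depend on the type $Z$ of the numerals, so we are free to choose $Z$ after the tests.

\begin{lemma}[Tests are Definable]\label{lem:test}
For any finite set of tests there is a type $Z$ with the following property. For each test $R$ in the set there is a definable $\widehat R:O\to\dots\to O\to S$ such that, for all codes and all $n$,
\[
(\widehat R\ \num{\alpha_1}\cdots\num{\alpha_k})_n=1\quad\text{iff}\quad R(n,\alpha_1,\dots,\alpha_k).
\]
\end{lemma}
\begin{proof}
The polynomial $\pi(h,a)=(h+a+1)^2+a$ is injective and exceeds $h$. Starting from $0$, use it to pack into one number $h_b$ the entries at position $0$ of the $k$ codes, then those at position $1$, and so on up to position $b$. The number $h_b$ determines $b$ and all these entries, and it is bounded by a tower of height linear in $b$.

For $j\in\{0,1\}$ let $M_j$ be a register machine that, on input $h_b$ with $2b-j\ge0$, decides $R(2b-j,\alpha_1,\dots,\alpha_k)$. It has enough information because $\lceil(2b-j)/2\rceil=b$. There is a constant $c_1$, common to all the given tests, such that running times, register values and instruction numbers are below $\tow(c_1(b+1))$. Put $c=2c_1+3$. Let $Z$ be the type $X$ of Lemma~\ref{lem:count}, and let $\mathit{fuel}$ be the stream of fuels $K_b=\tow(c(b+1))$. Define
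\begin{align*}
\kw{go}\ \mathit{ks}\ h\ \delta'\ \delta\ o_1\cdots o_k={}&(\delta\wedge\kw{run}_{M_0}\,x)\ \vee\ (\delta'\wedge\kw{run}_{M_1}\,x)\\
&\vee\ \pr{\kw{false},\ \kw{go}\ (\kw{tl}\,\mathit{ks})\ h'\ \delta\ \pr{\kw{false},\delta}\ (\kw{tl}\,o_1)\cdots(\kw{tl}\,o_k)}.
\end{align*}
Here $h':N_X$ results from packing $\kw{hd}\,o_1,\dots,\kw{hd}\,o_k$ into $h$, and $x=h'\ \kw{succ}\ \kw{zero}$. The counter and both simulations use the fuel $\kw{hd}\,\mathit{ks}$. In the recursive call, the arguments that are not tails are delayed by $[\bullet\mathrm I]$.

Let $\delta_b$ be the stream whose only $1$ is at position $b$, and let $\delta_{-1}=0^\omega$. We take $\widehat R=\kw{go}\ \mathit{fuel}\ \num0\ \delta_{-1}\ \delta_0$. In the call at depth $b$ we have $h'=\num{h_b}$, $\delta=\delta_b$ and $\delta'=\delta_{b-1}$, and the result of that call is shifted by $b$ positions. Hence exactly one simulation contributes to position $n$. It is that of $M_j$ at depth $b$, where $n=2b-j$, and it is read at position $m=b-j\ge0$.

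Since $m+1\ge(b+1)/2$, both $K_b$ and $\tow(c(m+1))$ are at least $\tow(c_1(b+1))$. Moreover $x\Vdash_mh_b$. Lemma~\ref{lem:sim} shows that the bit is correct.
\end{proof}

\section{Definability and Its Consequences}\label{sec:def}

\subsection{Descriptions}

Fix a type $t$, and let $u,v,w$ range over its subtrees. By Lemma~\ref{lem:size} we can choose $c_0$ so that each $\sem u_{2b+1}$ has at most $B_b$ elements.

A sequence $\alpha$ of numbers proposes an approximation $\alpha^u_n\in\sem u_n$ as follows. Let $b=\lfloor n/2\rfloor$. Take the element of $\sem u_{2b+1}$ whose position in lexicographic order is $\alpha(b)$ modulo the size of that set, and restrict it to $n$. Thus a code announces an approximation well before it is due. For each $d\in\sem u$ there is a code $\alpha$ with $\alpha^u_n=d\res n$ for all $n$.

\begin{definition}[Descriptions]
A map $g\in\sem{O\to S}$ \emph{describes $d\in\sem u$ up to $n$} if, for all $i\le n$ and all codes $\alpha$,
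\[
(g\,\num\alpha)_i=1\quad\text{iff}\quad\alpha^u_i=d\res i.
\]
\end{definition}

The key lemma says that elements and their descriptions can be converted into each other inside the calculus.

\begin{lemma}[Naming and Picking]\label{lem:name}
There is a finite set of tests such that, for any $Z$ at which they are definable, there are definable maps
\[
\kw{name}_u:u\to O\to S\qquad\kw{pick}_u:(O\to S)\to u
\]
with the following properties, for all $n$ and all $d\in\sem u$:
\begin{enumerate}
\item $\kw{name}_u\,d$ describes $d$ up to $n$;
\item if $g$ describes $d$ up to $n$, then $\kw{pick}_u\,g=_nd$.
\end{enumerate}
\end{lemma}
\begin{proof}
When a condition $\varphi$ on $n$ and on some codes is a test $R$, we write $\test\varphi:S$ for the application of $\widehat R$ to those codes. The letter $n$ is bound in this notation. The conditions below are tests by Lemma~\ref{lem:size}, and there are finitely many of them. Quantifiers are available by Lemmas~\ref{lem:large} and~\ref{lem:search}.

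We define the pairs $\pr{\kw{name}_u,\kw{pick}_u}$ by Lemma~\ref{lem:rec}. The two properties are proved together, by induction on $n$ and then on the rank of $u$. For the first property it is therefore enough to examine position $n$.

\medskip\noindent\emph{Case $u=\Bool$.}
\begin{align*}
\kw{name}_u\,x\,\alpha&=\kw{if}\ x\ \test{\alpha^u_n=1}\ \test{\alpha^u_n=0}\\
\kw{pick}_u\,g&=\kw{hd}\,(\exists\alpha.\ g\,\alpha\wedge\test{\alpha^u_n=1})
\end{align*}
The first property is immediate. If $g$ describes $d$ up to $n$, then $\kw{pick}_u\,g=1$ iff some code has $\alpha^u_0=d$ and $\alpha^u_0=1$, that is, iff $d=1$.

\medskip\noindent\emph{Case $u=v\times w$.}
Let $P=\test{\alpha^u_n=(\beta^v_n,\gamma^w_n)}$.
\begin{align*}
\kw{name}_u\,x\,\alpha&=\exists\beta.\exists\gamma.\ P\wedge\kw{name}_v\,(\kw{fst}\,x)\,\beta\wedge\kw{name}_w\,(\kw{snd}\,x)\,\gamma\\
\kw{pick}_u\,g&=\pr{\kw{pick}_v\,(\lambda\beta.\exists\alpha.\exists\gamma.\ g\,\alpha\wedge P),\ \kw{pick}_w\,(\lambda\gamma.\exists\alpha.\exists\beta.\ g\,\alpha\wedge P)}
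\end{align*}
By induction, position $n$ of the first expression says that the components of $\alpha^u_n$ are those of $x\res n$. If $g$ describes $d$ up to $n$, the arguments of $\kw{pick}_v$ and $\kw{pick}_w$ describe the components of $d$ up to $n$, and the induction hypothesis applies.

\medskip\noindent\emph{Case $u=v\to w$.}
Say that $\beta$ is \emph{coherent at $n$} if $\beta^v_i$ is the restriction of $\beta^v_n$ for every $i\le n$. Let
\[
A=\test{\gamma^w_n=\alpha^u_n(\beta^v_n)}\qquad
C=\test{\beta\text{ is coherent at }n}\qquad
y_\beta=\kw{pick}_v\,(\lambda\eta.\test{\eta^v_n=\beta^v_n}).
\]
We define
\begin{align*}
\kw{name}_u\,f\,\alpha&=\forall\beta.\ \big(\neg C\vee\exists\gamma.\ (A\wedge\kw{name}_w\,(f\,y_\beta)\,\gamma)\big)\\
\kw{pick}_u\,g&=\lambda x.\,\kw{pick}_w\,(\lambda\gamma.\exists\alpha.\exists\beta.\ g\,\alpha\wedge\kw{name}_v\,x\,\beta\wedge A).
\end{align*}
Let $\beta$ be coherent at $n$, and choose $x\in\sem v$ with $x\res n=\beta^v_n$. The argument of $\kw{pick}_v$ in $y_\beta$ describes $x$ up to $n$. By induction $y_\beta=_nx$, and so $f\,y_\beta=_nf\,x$. By the first property for $w$, position $n$ of the existential formula says that $\alpha^u_n(x\res n)=(f\,x)\res n$. Every element of $\sem v_n$ is proposed by a code coherent at $n$. Hence position $n$ of $\kw{name}_u\,f\,\alpha$ says that $\alpha^u_n$ and $f\res n$ have the same last map, that is, that they are equal.

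Now suppose that $g$ describes $d$ up to $n$, and let $x\in\sem v$. For $i\le n$, the first property for $v$ shows that position $i$ of the argument of $\kw{pick}_w$ says $\gamma^w_i=(d\res i)(x\res i)$. So this argument describes $d\,x$ up to $n$, and $\kw{pick}_u\,g\,x=_nd\,x$ by induction. Since $x$ is arbitrary, $\kw{pick}_u\,g=_nd$.

\medskip\noindent\emph{Case $u=\bullet v$.}
Write $\gamma^+$ for the sequence $\gamma$ without its first entry. Let $R(0,\alpha,\gamma)$ be true, and let $R(i+1,\alpha,\gamma)$ mean $\alpha^u_{i+1}=(\gamma^+)^v_i$. The latter reads $\gamma$ at position $1+\lfloor i/2\rfloor=\lceil(i+1)/2\rceil$, so $R$ is a test. Let $H=\widehat R\ \alpha\ \pr{\num0,\beta}$, which has type $S$ when $\alpha:O$ and $\beta:\bullet O$. We define
\begin{align*}
\kw{name}_u\,x\,\alpha&=\pr{\kw{true},\ \exists\beta.\ \kw{tl}\,H\wedge\kw{name}_v\,x\,\beta}\\
\kw{pick}_u\,g&=\kw{pick}_v\,(\lambda\beta.\,\kw{tl}\,(\exists\alpha.\ g\,\alpha\wedge H)).
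\end{align*}
Both abstractions over $\beta$ have type $\bullet(O\to S)$, by $[{\to}\mathrm I]$ with $k=1$. The maps $\kw{name}_v$ and $\kw{pick}_v$ are used at delayed types, as Lemma~\ref{lem:rec} requires.

The bounds $B_b$ increase, so prefixing a code with $0$ gives a code. Thus, for codes $\alpha$ and $\beta$, position $i$ of $\kw{tl}\,H$ says $\alpha^u_{i+1}=\beta^v_i$.

For $n=0$ both properties hold because $\sem u_0$ is a singleton. Let $n=i+1$, and recall that the $n$-th approximation of an element of $u$ is its $i$-th approximation as an element of $v$. By the first property for $v$ at $i$, position $n$ of $\kw{name}_u\,x\,\alpha$ says that $\alpha^u_n$ is this approximation of $x$. If $g$ describes $d\in\sem u$ up to $n$, then the argument of $\kw{pick}_v$ describes $d\in\sem v$ up to $i$. By induction the result agrees with $d$ up to $i$ in $v$, which means up to $n$ in $u$.
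\end{proof}

\subsection{Definability and Full Abstraction}

\begin{theorem}[Definability]\label{thm:main}
For every type $t$, an element of $\sem t$ is definable if and only if it is tower-computable.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:upper}. Let $d\in\sem t$ be tower-computable. Then $\alpha^t_n=d\res n$ is a test $R$. Apply Lemma~\ref{lem:test} to $R$ together with the tests of Lemma~\ref{lem:name}. The definable map $\widehat R$ describes $d$ up to every $n$. Hence $\kw{pick}_t\,\widehat R=d$.
\end{proof}

\begin{corollary}\label{cor:ex}
\mbox{}
\begin{enumerate}
\item A function $F$ on streams of bits is definable at $S\to S$ iff $F(x)_n$ depends only on $x_0,\dots,x_n$ and can be computed from them in tower time.
\item For every $t$ there are definable maps $\kw{same}:t\to t\to S$ and $\kw{all}:(t\to S)\to S$ such that $(\kw{same}\ x\ y)_n=1$ iff $x=_ny$, and $(\kw{all}\ p)_n=1$ iff $(p\,x)_n=1$ for all $x\in\sem t$.
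\end{enumerate}
\end{corollary}
\begin{proof}
The table of $F\res n$ records the outputs of $F$ on the prefixes of length at most $n+1$, of which there are exponentially many. The maps $\kw{same}$ and $\kw{all}$ are causal, and their tables are computed from the lists of Lemma~\ref{lem:size}.
\end{proof}

Closed expressions $e,e':t$ are \emph{contextually equivalent} if $g\{e/x\}$ and $g\{e'/x\}$ reduce to the same constant whenever $x:t\vdash g:\bullet^k\Bool$ for some $k$.

\begin{theorem}[Full Abstraction]\label{thm:fa}
Closed expressions $e,e':t$ are contextually equivalent if and only if $\sem e=\sem{e'}$.
\end{theorem}
\begin{proof}
Equal denotations give equivalent expressions by Theorem~\ref{thm:adeq}. Conversely, suppose that $\sem e\res n\ne\sem{e'}\res n$. The characteristic function of $\{x\mid x=_n\sem e\}$ belongs to $\sem{t\to\bullet^n\Bool}$, and it is tower-computable by Lemma~\ref{lem:size}. By Theorem~\ref{thm:main} it is denoted by some $f$. By Theorem~\ref{thm:adeq}, $f\,e$ reduces to $\kw{true}$ and $f\,e'$ reduces to $\kw{false}$.
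\end{proof}

\subsection{Types of Finite Order}

Lemmas~\ref{lem:large} and~\ref{lem:count} use recursion on the left of an arrow even when $t$ is just $S$. We now determine what is lost without it.

\begin{theorem}[Definability at Finite Order]\label{thm:elem}
Let $t$ have finite order. An element of $\sem t$ is denoted by a derivation containing only types of finite order if and only if it is elementary.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:upper}. For the other we repeat the construction with $\exp_c(n+2)$ in place of $\tow(c(n+1))$, and with elementary time in the definition of tests. Only Lemmas~\ref{lem:large} and~\ref{lem:count} introduced types of infinite order, so we replace these two.

For the first, generate the stream $\num2,\num3,\dots$ of type $\Str(N_{Z^{(c)}})$ with the successor, and apply $\kw{exp}_c$ to each entry.

For the second, start from the following counter on $S\to S$. Adopt the convention that $s_i=0$ for $i<0$, and let $x\Vdash_ma$ mean that $(x\,s)_m=s_{m-a}$ for all $s$. Put
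\[
\kw{zero}=\lambda s.s\qquad
\kw{succ}\ x=\lambda s.\,x\,\pr{\kw{false},s}\qquad
\kw{eq}\ x\ y=\forall s.\,(x\,s\leftrightarrow y\,s)
\]
and let $\kw{cond}$ select between the two output streams pointwise. The quantifier over $S$ comes from Lemma~\ref{lem:search} with $Z=\Bool$ and all bounds equal to $2$, after turning each numeral $a$ into the bit $a\,(\lambda z.\kw{true})\,\kw{false}$. Here $a\sim_ma'$ iff $a=a'$ or both exceed $m$, so the capacity at $m$ is $m+2$. Pair this counter with the one on $S^3$, taking the conjunction of the equality tests, and apply Lemma~\ref{lem:exp} $c$ times. The result has a type of finite order and capacity $\min(K,\exp_c(m+2))$ at $m$.

By Lemma~\ref{lem:size}, the bounds $B_b=\exp_{c_0}(b+2)$ suffice for descriptions when $c_0$ is large, and the tests of Lemma~\ref{lem:name} take elementary time. In Lemma~\ref{lem:test}, the numbers $h_b$ and the resources used by the machines now have elementary bounds in $b$. Since $m\ge b-1$, both fuel and capacity exceed these bounds when $c$ is large. The rest of the proof is unchanged.
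\end{proof}

\begin{corollary}
Some definable stream of bits cannot be defined using only types of finite order. Some computable stream of bits is not definable at all.
\end{corollary}
\begin{proof}
Take a standard enumeration of Turing machines in which each machine occurs infinitely often. Let $d_n=1$ iff the $n$-th machine outputs $0$ on input $n$ within $\tow(n)$ steps. The stream $d$ is tower-computable. It is not elementary, since $\tow(n)$ eventually exceeds every $\exp_c(n)$. For the second claim use $\tow(n^2)$ steps.
\end{proof}

\subsection{Strategies for Sessions}

We return to the full calculus of~\cite{SPTD}, with Booleans. Let $T$ be a session type whose messages have types in our fragment, and let $\bullet^\infty$ be the type satisfying $\bullet^\infty=\bullet\bullet^\infty$. A \emph{strategy} for $T$ chooses each output from the preceding inputs. Formally, it is an element of $\sem{\sigma(T)}$, where
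\[
\sigma(\kw{end})=\bullet^\infty\quad
\sigma(?t.T)=t\to\sigma(T)\quad
\sigma(!t.T)=t\times\sigma(T)\quad
\sigma(\bullet T)=\bullet\sigma(T).
\]
Messages may themselves be infinite or of higher order.

\begin{corollary}[Implementation of Strategies]
For every tower-computable strategy $d$ for $T$ there is a closed \sid\ expression of type $T\to\kw{IO}\,\bullet^\infty$ that follows $d$. That is, as long as it receives closed pure expressions of the prescribed types and delays, it sends expressions denoting the values chosen by $d$.
\end{corollary}
\begin{proof}
Define $\kw{play}_T:\sigma(T)\to T\to\kw{IO}\,\bullet^\infty$ by
\begin{align*}
\kw{play}_{\kw{end}}\ s\ z&=\kw{return}\ \kw{any}\\
\kw{play}_{?t.T}\ s\ z&=\kw{bind}\ (\kw{recv}\ z)\ (\lambda\pr{x,z'}.\,\kw{play}_T\ (s\,x)\ z')\\
\kw{play}_{!t.T}\ s\ z&=\kw{bind}\ (\kw{send}\ z\ (\kw{fst}\,s))\ (\lambda z'.\,\kw{play}_T\ (\kw{snd}\,s)\ z')\\
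\kw{play}_{\bullet T}\ s\ z&=\kw{future}\ (\kw{play}_T\ s\ z).
\end{align*}
These functions have unlimited types. In the last equation the recursive call is delayed, and $\kw{future}$ has type $\bullet(\kw{IO}\,\bullet^\infty)\to\kw{IO}\,\bullet^\infty$. Every cycle in $T$ meets a delay, so the equations are solved as in Lemma~\ref{lem:rec}.

Take $\kw{play}_T\ e$, where $e$ denotes $d$ by Theorem~\ref{thm:main}. By induction on the number of actions performed, the argument $s$ denotes what remains of $d$ after those actions. Each output is the first component of this remainder.
\end{proof}

\section{Related Work}\label{sec:rel}

The modality is due to Nakano~\cite{Nak}. Birkedal, Schwinghammer and St{\o}vring~\cite{BSS} give its metric model and prove adequacy; the topos of trees~\cite{BMSS} is a closely related setting. Severi~\cite{Sev} studies the pure typing rules of \sid, embeds them in Nakano's system, and proves adequacy for the topos of trees and decidability of type inference. These results show that the models are sound for reasoning about programs. We know of no earlier characterisation of the definable elements, and of no earlier proof of full abstraction for this calculus.

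Cerda and Dal Lago~\cite{CDL} characterise the hereditarily head normalising $\lambda$-terms by guarded infinitary intersection types. Their result concerns which terms are productive, and they describe expressiveness for stream functions as a separate question. Clock quantifiers~\cite{AM}, the constant modality~\cite{CBGB} and time warps~\cite{Gua} enlarge the language of types, and our upper bound does not cover them.

The pattern for Theorems~\ref{thm:main} and~\ref{thm:fa} is Plotkin's work on PCF~\cite{Plo}. There, full abstraction of the Scott model and definability of its computable elements require new parallel operators. The game models of~\cite{AJM,HO} keep the language and change the semantics. In our setting neither has to change, because the existential quantifier can already be programmed. Lemma~\ref{lem:search} is a guarded relative of the search over Cantor space due to Berger and studied by Escard\'o~\cite{Esc}.

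Exponentiation of Church numerals and quantification over finite types are the tools behind the lower bounds of Statman~\cite{Sta} and Mairson~\cite{Mai} for the simply typed $\lambda$-calculus; see~\cite{Ngu} for the exact complexity. Hillebrand, Kanellakis and Mairson~\cite{HKM} characterise the elementary queries in that calculus. Our counters follow the counting modules of Jones~\cite{Jon}, which gain an exponential with each order of functions. In those works the height of the tower is fixed by the program. Here it grows with time within a single program, every answer has a deadline, and the arguments are infinite objects of arbitrary type.

\section{Conclusions}\label{sec:concl}

Over Booleans, the only constraints that guarded typing places on the meaning of an expression are causality, as prescribed by its type, and a tower bound on computation time. Any causal object within that bound has a typeable program, even if its natural definition is rejected. Recursion on the left of an arrow accounts precisely for the difference between elementary time and tower time.

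These results have three limits. First, the programs we construct rely on exhaustive search and are far slower than the algorithms they start from. Second, finiteness of the basic type is essential to the proof, and we make no claim about primitive natural numbers. Third, the upper bound and full abstraction concern pure expressions. For processes we have shown only that every tower-computable strategy can be implemented, and we do not address the lock-freedom conjecture of~\cite{SPTD}.

The search operator uses rule $[{\to}\mathrm I]$ to turn a function of type $\bullet t\to\bullet s$ into one of type $\bullet(t\to s)$. Several calculi in which delay is only an applicative functor lack this conversion. We do not know whether they define the same elements at higher types.

\appendix
\section{Proof of Theorem~\ref{thm:adeq}}\label{app}

We relate elements $d\in\sem t$ to closed expressions $e$, writing $d\lhd^t_ne$, by induction on $n$ and then on the rank of $t$. For $n<0$ the relation always holds. For $n\ge0$:
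\begin{itemize}
\item $d\lhd^\Bool_ne$ if $e$ reduces to the constant denoting $d$;
\item $(d_1,d_2)\lhd^{t\times s}_ne$ if $d_1\lhd^t_n\kw{fst}\,e$ and $d_2\lhd^s_n\kw{snd}\,e$;
\item $d\lhd^{t\to s}_ne$ if $d(a)\lhd^s_ie\,f$ whenever $i\le n$ and $a\lhd^t_if$;
\item $d\lhd^{\bullet t}_ne$ if $d\lhd^t_{n-1}e$.
\end{itemize}
The same induction gives two properties. The relation at $n$ implies the relation at every smaller index (monotonicity). If $e\longrightarrow e'$ and $d\lhd^t_ne'$, then $d\lhd^t_ne$ (closure under expansion).

\begin{lemma}\label{lem:fund}
Let $\Gamma\vdash e:t$. If an environment $\rho\in\sem\Gamma$ and a closed substitution $\theta$ are related at $n$ on every variable of $\Gamma$, then $\sem e\rho\lhd^t_ne\theta$.
\end{lemma}
\begin{proof}
By induction on the derivation. The case of a variable is immediate, and $[\bullet\mathrm I]$ follows from monotonicity. For $[{\to}\mathrm E]$ use the clause for arrows at $n-k$.

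For $[{\to}\mathrm I]$, let $i\le n-k$ and $a\lhd^t_if$. Then $a\lhd^{\bullet^kt}_{i+k}f$, and $\rho$ and $\theta$ are related at $i+k$ by monotonicity. Apply the induction hypothesis at $i+k$, and then closure under expansion.

The constants other than $\kw{fix}$ are handled by their reduction rules, monotonicity and closure under expansion. For $\kw{fix}$, suppose that $h\lhd^{\bullet t\to t}_jf$ and let $d$ be the fixed point of $h$. We show that $d\lhd^t_i\kw{fix}\,f$ by induction on $i\le j$. The claim for $i-1$ is $d\lhd^{\bullet t}_i\kw{fix}\,f$. It gives $d=h(d)\lhd^t_if\,(\kw{fix}\,f)$, and we conclude by closure under expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adeq}]
Lemma~\ref{lem:fund} gives $\sem e\lhd^t_ke$. Applying it again, to $g$, gives $\sem g(\sem e)\lhd^{\bullet^k\Bool}_kg\{e/x\}$. This is the relation $\lhd^\Bool_0$, which is the claim.
\end{proof}

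\end{document}
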